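\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\stsys}{\operatorname{stsys}_1}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ch}{\operatorname{ch}}

\title[A short proof of the sharp fill-in inequalities]{A short proof of the sharp fill-in inequalities for spin initial data sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chow's sharp inequality between the spacetime mean curvature and the hyperspherical radius of the boundary of a compact spin initial data set satisfying the dominant energy condition. The proof covers every dimension $n\geq2$ and the case of equality. The only index theorem it uses is the Atiyah--Singer theorem on a closed manifold, and rigidity is read off from the Dirac currents of one parallel spinor. The same argument proves Chow's systolic inequality and his rigidity theorem for maps from the boundary to the sphere.
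\end{abstract}

\maketitle

\section{Introduction}

A lower bound for the scalar curvature of a compact manifold limits how large the mean curvature of its boundary can be. Chow \cite{Chow} recently proved sharp forms of this principle for spin initial data sets and determined the cases of equality. In this paper, we give a shorter and more elementary proof of his theorems.

The hyperspherical radius $\Rad(\Sigma)$ of a closed connected oriented Riemannian manifold $\Sigma^{n-1}$ is the supremum of the numbers $r>0$ such that $\Sigma$ has an $r^{-1}$-Lipschitz map of nonzero degree to the unit sphere $S^{n-1}$. Gromov \cite[Section~4.3]{Gromov} showed that the mean curvature of the boundary $\Sigma$ of a compact spin manifold with $R_g\geq0$ is somewhere at most $(n-1)/\Rad(\Sigma)$. Cecchini, Hirsch, and Zeidler \cite{CHZ} settled the case of equality, and B\"ar \cite{BarRadius} gave a proof through Dirac eigenvalues. The analogous results for $R_g\geq-n(n-1)$ are in \cite{BTW,AL}.

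An initial data set $(M^n,g,k)$ is a Riemannian manifold with a symmetric two-tensor $k$. It satisfies the dominant energy condition if $\mu\geq|J|$, where
\[
\mu=\tfrac12\bigl(R_g+(\tr k)^2-|k|^2\bigr),\qquad J=\operatorname{div}k-d\tr k.
\]
Throughout, $M$ is compact, connected, and spin, with nonempty boundary $\Sigma$. We write $H$ for the mean curvature of $\Sigma$, positive for Euclidean balls, and $P=\tr_\Sigma k$. We call $f\in C^\infty(M)$ a \emph{height function} if it is constant on $\Sigma$ and
\begin{equation}\label{eq:height}
\Hess_gf=\sqrt{1+|df|_g^2}\;k,
\end{equation}
and we put $g_f=g+df\otimes df$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem~1.1]{Chow}}]\label{thm:radius}
Suppose that $n\geq2$, $\mu\geq|J|$, and $\Sigma$ is connected. Then
\[
\min_\Sigma\left(H-\sqrt{P^2+\frac{(n-1)^2}{\Rad(\Sigma)^2}}\right)\leq0.
\]
Equality holds if and only if there is a height function $f$ for which $(M,g_f)$ is isometric to the closed Euclidean ball of radius $\Rad(\Sigma)$.
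\end{theorem}

On any spacelike graph in Minkowski space, the time coordinate $f$, the induced metric $g$, and the second fundamental form $k$ satisfy \eqref{eq:height}, and $g_f$ is the Euclidean metric of the base. So the equality case says exactly that $(M,g,k)$ is a spacelike graph of constant boundary height over a round ball. The equality cases below translate in the same way. For $3\leq n\leq7$, the inequality was first proved by Raulot \cite{Raulot}, using Jang's equation.

The second theorem concerns the stable one-systole $\stsys(\Sigma)$, the least stable norm of a nonzero integral class in $H_1(\Sigma;\R)$. Its Riemannian predecessors are \cite{BrendleHung,Wang}.

\begin{theorem}[{\cite[Theorem~1.2]{Chow}}]\label{thm:systole}
Suppose that $n\geq3$, $\mu\geq|J|$, and $\Sigma$ is connected with $b_1(\Sigma)=n-1$. Assume that $\deg(\theta_0,\Theta|_\Sigma)\neq0$ for some smooth maps $\theta_0:\Sigma\to S^1$ and $\Theta:M\to\mathbb T^{n-2}$. Put $\lambda=2\pi/\stsys(\Sigma)$. Then
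\[
\min_\Sigma\bigl(H-\sqrt{P^2+\lambda^2}\,\bigr)\leq0.
\]
Equality holds if and only if there is a height function $f$ for which the universal cover of $(M,g_f)$ is isometric to the product of a closed Euclidean disk of radius $1/\lambda$ with $\R^{n-2}$.
\end{theorem}

The third theorem extends a result of B\"ar, Brendle, Chow, and Hanke \cite[Theorem~I]{BBCH}. Here $\Sigma$ may be disconnected, and $\|dN\|_{\tr}$ is the sum of the singular values of $dN$.

\begin{theorem}[{\cite[Theorem~1.3]{Chow}}]\label{thm:maps}
Suppose that $n\geq2$ and $\mu\geq|J|$. Let $N:\Sigma\to S^{n-1}$ be a smooth map of nonzero degree with $H\geq\sqrt{P^2+\|dN\|_{\tr}^2}$. Then equality holds everywhere, and there is a height function $f$ for which $(M,g_f)$ is a compact convex Euclidean domain whose Gauss map is $N$ up to an orthogonal transformation. Conversely, all such data satisfy the hypotheses.
\end{theorem}

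As in \cite{Chow}, we find a parallel spinor for Witten's connection and use its current to define a comparison metric. The proof of Theorem~\ref{thm:radius} in \cite{Chow} starts from the index theorem for a chiral boundary problem \cite{BBCH}, and it passes to a limit on a sequence of coverings when $n$ is even. It then shows that the limit map is smooth, that the limit spinor is an invertible homomorphism, and that the curvature of the comparison metric vanishes. We replace these steps as follows.

First, the boundary term in Witten's formula contains $k(\nu,\cdot)$ only as a zeroth-order perturbation of the Dirac operator of $\Sigma$, which does not change the index. We can therefore impose a twisted Dirac equation on one half of the boundary value and extend into $M$ by the MIT boundary problem, which has index zero. Second, the currents of a parallel spinor form a parallel linear map that carries the boundary condition to the unit normal of the comparison metric. This bounds the second fundamental form by the derivative of the limit map and gives flatness at once. For Theorem~\ref{thm:radius}, we need to know nothing about the limit map except its Lipschitz constant. Third, all limits are taken on $M$ itself, by restricting spinors on a product with a large torus to one slice.

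Several ingredients come from earlier work. Combining index theory on $\Sigma$ with an extension into $M$ is the scheme of \cite{BarRadius}, and extension by the MIT problem appears in \cite{HM,BarTotal,Raulot}. Lemma~\ref{lem:existence} takes the place of boundary index theorems such as those in \cite{Freed,BBCH}. The long circle is used in \cite{Llarull,BBCH}, the family of flat line bundles is Lusztig's \cite{Lusztig}, and currents are the standard tool for rigidity in the spacetime positive mass theorem \cite{BC,CM}. The comparison metric, the proof of Lemma~\ref{lem:develop}, and the uses of stable norm duality and of Bochner's formula in Section~\ref{sec:systole} follow \cite{Chow}. No result of \cite{Chow} or \cite{BBCH} is assumed.

Section~\ref{sec:estimate} constructs the parallel spinor. Section~\ref{sec:rigidity} studies its currents and ends with the proof of Theorem~\ref{thm:maps}, which is not needed afterwards. Theorems~\ref{thm:radius} and~\ref{thm:systole} are proved in Sections~\ref{sec:radius} and~\ref{sec:systole}.

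\section{The boundary estimate and parallel spinors}\label{sec:estimate}

Let $D$ be the Levi--Civita connection, $\nu$ the outward unit normal, and $h(X)=D_X\nu$. We regard $k$ also as an endomorphism of $TM$. The vectors $e_a$, $1\leq a\leq n-1$, form an orthonormal frame of $\Sigma$.

Let $\mathcal S$ be the complex spinor bundle. We multiply the usual Clifford action by $i$, so that a vector $X$ acts as a self-adjoint endomorphism with $X^2=|X|^2$. Let $F$ be a Hermitian bundle over $M$ with a metric connection. We work on $\mathcal S\otimes F$, where endomorphisms of $F$ commute with the Clifford action. We write $\langle\cdot,\cdot\rangle$ for the real part of the Hermitian product, and we measure endomorphisms in the operator norm. Put
\[
\nabla^k_X=\nabla_X+\tfrac12k(X),\qquad \mathcal D=\sum_{j=1}^ne_j\nabla_{e_j},\qquad \mathcal D^k=\sum_{j=1}^ne_j\nabla^k_{e_j}=\mathcal D+\tfrac12\tr k.
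\]
Witten's formula \cite{Witten,PT} reads
\begin{equation}\label{eq:witten}
(\mathcal D^k)^*\mathcal D^k=(\nabla^k)^*\nabla^k+\tfrac12(\mu+J)+\mathcal R,
\end{equation}
where $J$ acts by Clifford multiplication and $|\mathcal R|$ is at most a dimensional constant times the norm of the curvature of $F$.

Along $\Sigma$, we split $\mathcal S=\mathcal S^+\oplus\mathcal S^-$ and $\psi=\psi_++\psi_-$ according to $\nu\psi_\pm=\pm\psi_\pm$. Define
\[
A=\sum_ae_a\nabla_{e_a}-\tfrac12H\nu+\tfrac12\sum_ak(e_a,\nu)\,e_a\nu.
\]
The first two terms together are formally skew-adjoint on $\Sigma$, by the divergence theorem, and they anticommute with $\nu$ because $\sum_ae_ah(e_a)=H$. Each $e_a\nu$ has the same two properties, and hence so does $A$.

\begin{lemma}\label{lem:identity}
Every smooth section $\psi$ of $\mathcal S\otimes F$ satisfies
\[
\begin{aligned}
&\int_M\Bigl(|\nabla^k\psi|^2-|\mathcal D^k\psi|^2+\bigl\langle(\tfrac12(\mu+J)+\mathcal R)\psi,\psi\bigr\rangle\Bigr)\\
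&\qquad=\int_\Sigma\Bigl(2\langle A\psi_+,\psi_-\rangle-\tfrac12(H+P)|\psi_+|^2-\tfrac12(H-P)|\psi_-|^2\Bigr).
\end{aligned}
\]
\end{lemma}

\begin{proof}
By \eqref{eq:witten} and integration by parts, the left side equals
\[
\int_\Sigma\langle\nabla^k_\nu\psi-\nu\mathcal D^k\psi,\psi\rangle=-\int_\Sigma\Bigl\langle\sum_ae_a\nabla^k_{e_a}\psi,\ \psi_+-\psi_-\Bigr\rangle.
\]
Now $\sum_ae_a\nabla^k_{e_a}=A+\frac12(H\nu+P)$, and $A$ is skew-adjoint and interchanges $\mathcal S^+\otimes F$ and $\mathcal S^-\otimes F$.
\end{proof}

Let $U$ be a smooth self-adjoint involution of $F|_\Sigma$, and let $E=\ker(U-1)$. We define
\[
\|\nabla U\|_1=\min\sum_a|\nabla_{e_a}U|,\qquad \ind U=\int_\Sigma\hat A(\Sigma)\ch(E),
\]
where the minimum is over orthonormal bases of the tangent space. Since $F$ extends over $M$, Stokes' theorem gives $\ind(-U)=-\ind U$.

\begin{lemma}\label{lem:existence}
Suppose that $n$ is odd, $\mu\geq|J|$, $H\geq|P|$, and $\ind U\neq0$. Let $\varepsilon\geq0$ satisfy $|\mathcal R|\leq\varepsilon$ and $\|\nabla U\|_1\leq\sqrt{H^2-P^2}+\varepsilon$. Then, after possibly replacing $U$ by $-U$, there is a smooth section $\psi\not\equiv0$ with
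\begin{equation}\label{eq:estimate}
\int_M|\nabla^k\psi|^2+\frac12\int_\Sigma|U\psi-\nu\psi|^2\leq\varepsilon\left(\int_M|\psi|^2+\int_\Sigma|\psi|^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi=\frac12(1+U)$. We claim that there is a smooth section $\psi\not\equiv0$ with
\begin{equation}\label{eq:problem}
\mathcal D^k\psi=0\quad\text{on }M,\qquad U\psi_+=\psi_+\quad\text{and}\quad\Pi A\psi_+=-\Pi\psi_-\quad\text{on }\Sigma.
\end{equation}

Write $W^s$ for the $L^2$-Sobolev spaces. The MIT conditions $\psi_+=0$ and $\psi_-=0$ are elliptic for $\mathcal D$ and adjoint to each other \cite[Section~7]{BB}. Hence
\begin{equation}\label{eq:mit}
W^1(M)\longrightarrow L^2(M)\oplus W^{1/2}(\Sigma,\mathcal S^+\otimes F),\qquad\psi\longmapsto\bigl((\mathcal D-1)\psi,\ \psi_+\bigr)
\end{equation}
is Fredholm, and its cokernel is given by the solutions of $(\mathcal D+1)\psi=0$, $\psi_-=0$. Green's formula $2\int_M\langle\mathcal D\psi,\psi\rangle=\int_\Sigma(|\psi_+|^2-|\psi_-|^2)$ shows that kernel and cokernel vanish. So \eqref{eq:mit} is an isomorphism.

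The operator $\Pi A:W^{1/2}(\Sigma,\mathcal S^+\otimes E)\to W^{-1/2}(\Sigma,\mathcal S^-\otimes E)$ has the principal symbol of the half-spin Dirac operator of $\Sigma$ twisted by $E$. By the Atiyah--Singer theorem \cite[Chapter~III, \S13]{LM}, its index is $\ind U$ up to a sign independent of $U$. Replacing $U$ by $-U$ if necessary, we may assume that the index is positive. Composing with \eqref{eq:mit}, we see that $\psi\mapsto((\mathcal D-1)\psi,\Pi A\psi_+)$ has positive index as a map
\[
\{\psi\in W^1(M):U\psi_+=\psi_+\}\longrightarrow L^2(M)\oplus W^{-1/2}(\Sigma,\mathcal S^-\otimes E).
\]
The map $\psi\mapsto(\mathcal D^k\psi,\Pi A\psi_++\Pi\psi_-)$ differs from it by a compact operator, so it has a nonzero kernel. This solves \eqref{eq:problem}. If $\psi\in W^s(M)$ with $s\geq1$, then ellipticity of $\Pi A$ gives $\psi_+\in W^{s+1/2}(\Sigma)$, and regularity for the MIT problem gives $\psi\in W^{s+1}(M)$. Thus $\psi$ is smooth, and the claim follows.

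The boundary conditions in \eqref{eq:problem} give
\[
2A\psi_+=(1-U)A\psi_++2\Pi A\psi_+=[A,U]\psi_+-2\Pi\psi_-,\qquad U\psi-\nu\psi=2\Pi\psi_-.
\]
Since $[A,U]=\sum_ae_a\nabla_{e_a}U$ has norm at most $\|\nabla U\|_1$, we obtain
\[
\begin{aligned}
2\langle A\psi_+,\psi_-\rangle+\tfrac12|U\psi-\nu\psi|^2&\leq\bigl(\sqrt{H^2-P^2}+\varepsilon\bigr)|\psi_+||\psi_-|\\
&\leq\tfrac12(H+P)|\psi_+|^2+\tfrac12(H-P)|\psi_-|^2+\varepsilon|\psi|^2.
\end{aligned}
\]
Lemma~\ref{lem:identity} and $\mu\geq|J|$ now give \eqref{eq:estimate}.
\end{proof}

In the next statement, $B$ is a flat torus, possibly a point, such that $n+\dim B$ is odd. The spinor bundle of $M\times B$ is pulled back from a sum of spinor bundles on $M$, which we again call $\mathcal S$. The bundle $F$ lives on $M\times B$, and we assume that it is flat on every slice $M\times\{y\}$. For Theorems~\ref{thm:radius} and~\ref{thm:maps}, $F$ will be trivial and $B$ will be a point or a circle.

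\begin{proposition}\label{prop:parallel}
Suppose that $\mu\geq|J|$ and $H\geq|P|$. Let $U_j$ be smooth self-adjoint involutions of $F|_{\Sigma\times B}$ with $\ind U_j\neq0$, whose restrictions to all slices satisfy
\[
\|\nabla U_j(\cdot,y)\|_1\leq\sqrt{H^2-P^2}+\varepsilon_j,\qquad 0\leq\varepsilon_j\longrightarrow0.
\]
Then, along a subsequence, there are points $y_j\to y$ and a sign such that $\pm U_j(\cdot,y_j)$ converges uniformly to a Lipschitz involution $U$. Moreover, there is a smooth section $\psi\not\equiv0$ of $\mathcal S\otimes F$ over $M\times\{y\}$ with
\[
\nabla^k\psi=0\quad\text{on }M,\qquad\nu\psi=U\psi\quad\text{on }\Sigma.
\]
\end{proposition}

\begin{proof}
The initial data set $(M\times B,\,g+L^2g_B,\,k\oplus0)$ has the same $\mu$, $J$, $H$, and $P$ as $M$. For fixed $j$, the curvature of $F$ and the derivatives of $U_j$ along $B$ are $O(1/L)$. So, for large $L$, Lemma~\ref{lem:existence} applies with $\varepsilon=\varepsilon_j+1/j$. Discard the derivatives along $B$ in \eqref{eq:estimate}. Both sides are integrals over $B$, so the inequality holds on some slice $M\times\{y_j\}$ on which the section is not identically zero. Let $\psi_j$ be the restriction to this slice, scaled so that $\int_M|\psi_j|^2+\int_\Sigma|\psi_j|^2=1$.

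Pass to a subsequence such that $y_j\to y$ and the sign of $U_j$ is fixed. Identify $F$ on nearby slices by parallel transport along $B$; the connections then converge smoothly. The involutions $U_j(\cdot,y_j)$ are uniformly Lipschitz, and the $\psi_j$ are bounded in $W^1(M)$. Along a further subsequence, $\pm U_j(\cdot,y_j)\to U$ uniformly, and $\psi_j\to\psi$ weakly in $W^1(M)$ and strongly in $L^2(M)$ and $L^2(\Sigma)$. Thus $\psi\not\equiv0$, and \eqref{eq:estimate} gives both equations in the limit. The first one implies that $\psi$ is smooth.
\end{proof}

We now attach an involution to a smooth map $N:\Sigma\to S^{n-1}$. Fix a smooth nondecreasing function $\rho:[0,2\pi]\to[0,2\pi]$ that equals $0$, $\pi$, and $2\pi$ near these three points. For $q\geq2$ and a point $v_0\in S^{q-1}$, the formula
\begin{equation}\label{eq:smash}
\Phi(v,t)=\begin{cases}(v\sin\rho(t),\ \cos\rho(t)),&0\leq t\leq\pi,\\(v_0\sin\rho(t),\ \cos\rho(t)),&\pi\leq t\leq2\pi,\end{cases}
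\end{equation}
defines a smooth map $\Phi:S^{q-1}\times S^1\to S^q$ of degree $\pm1$. Let $\ell$ be the odd one of $n$ and $n+1$. Let $F$ be the trivial bundle, with the trivial connection, whose fibre is the spinor module of $\R^\ell$. Write $c$ for its self-adjoint Clifford action, so that $|c(v)|=|v|$. We set
\[
U_N=c(N),\quad B=\text{point}\quad(n\text{ odd}),\qquad\qquad U_N=c(\Phi(N,t)),\quad B=S^1\quad(n\text{ even}).
\]

\begin{lemma}\label{lem:sphere}
We have $\ind U_N=\pm\deg N$. On each slice there is a constant $\sigma\in[0,1]$ with $|\nabla_XU_N|=\sigma|dN(X)|$ for $X\in T\Sigma$, and $\sigma$ can be chosen so that $U_N=c(N)$ when $\sigma=1$. In particular, $\|\nabla U_N\|_1\leq\|dN\|_{\tr}$ on each slice.
\end{lemma}

\begin{proof}
The bundle $\ker(U_N-1)$ is pulled back from a half-spinor bundle of $S^{\ell-1}$, whose Chern character has integral $\pm1$. The rank of the bundle does not contribute to $\ind U_N$, since $\Sigma\times B$ is a boundary. This proves the first assertion. For the second, take $\sigma=1$ if $n$ is odd. If $n$ is even, take $\sigma=\sin\rho(t)$ for $t\leq\pi$ and $\sigma=0$ otherwise. The last assertion follows by choosing the $e_a$ to be singular vectors of $dN$.
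\end{proof}

\section{Currents and rigidity}\label{sec:rigidity}

Equip $\mathcal V=\R\oplus TM$ with the Lorentzian metric $-t^2+|X|^2$ and the metric connection
\[
\hat D_Y(t,X)=\bigl(Y(t)+k(X,Y),\ D_YX+t\,k(Y)\bigr).
\]
For a normal section $(u,w\nu)$ along $\Sigma$, taking the tangential trace of the derivative gives
\begin{equation}\label{eq:trace}
\sum_a\bigl\langle\hat D_{e_a}(u,w\nu),(0,e_a)\bigr\rangle=wH+uP.
\end{equation}
The definition of $\hat D$ also shows that \eqref{eq:height} holds if and only if $T_f=(\sqrt{1+|df|^2},-\nabla f)$ is parallel. The next lemma is local, and it applies to $T_f$ for every height function $f$.

\begin{lemma}\label{lem:metric}
Let $T=(u,V)$ be a parallel section of $\mathcal V$ with $u=\sqrt{1+|V|^2}$ and $V=w\nu$ on $\Sigma$. Then $V^\flat$ is closed. The orthogonal projection $TM\to T^\perp$ identifies $\bar g=g+V^\flat\otimes V^\flat$ and its Levi--Civita connection with the metric and connection of $T^\perp$. The outward unit normal $\bar\nu$ and the mean curvature $\bar H$ of $\Sigma$ with respect to $\bar g$ satisfy
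\[
\bar\nu=(w,u\nu),\qquad H=u\bar H,\qquad P=-w\bar H,\qquad H^2-P^2=\bar H^2.
\]
\end{lemma}

\begin{proof}
The tensor $DV=-uk$ is symmetric, so $V^\flat$ is closed. The projection sends $X$ to $(0,X)+g(V,X)T$, whose squared length is $\bar g(X,X)$. It commutes with $\hat D$, and $\hat D_X(0,Y)-\hat D_Y(0,X)=(0,[X,Y])$. So the metric connection induced on $TM$ is torsion-free. The projection fixes $T\Sigma$ and sends $\nu$ to $u(w,u\nu)$, which gives $\bar\nu$. Applying \eqref{eq:trace} to $T$ and to $\bar\nu$ gives $wH+uP=0$ and $uH+wP=\bar H$. The remaining identities follow from $u^2-w^2=1$.
\end{proof}

We write $\bar h(X)=\hat D_X\bar\nu\in T\Sigma$ for the shape operator with respect to $\bar g$.

Now let $\psi$ and $U$ be as in Proposition~\ref{prop:parallel}. To a self-adjoint endomorphism $C$ of $F$ we attach the \emph{current}
\[
Z(C)=(u_C,V_C)\in\mathcal V,\qquad u_C=\langle C\psi,\psi\rangle,\qquad g(V_C,X)=\langle XC\psi,\psi\rangle.
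\]
If $C$ is parallel, then $\nabla_Y\psi=-\frac12k(Y)\psi$ and $Xk(Y)+k(Y)X=2k(X,Y)$ give $Y(u_C)=-k(V_C,Y)$ and $D_YV_C=-u_Ck(Y)$. Thus $Z$ is a parallel bundle map. If $C\geq0$, then $|V_C|\leq u_C$, as one sees by writing $g(V_C,X)=\langle XC^{1/2}\psi,C^{1/2}\psi\rangle$. The following lemma is the main step in all three rigidity statements.

\begin{lemma}\label{lem:currents}
Suppose that $H\geq|P|$, with strict inequality somewhere. After rescaling $\psi$, the section $T=Z(1)$ satisfies the assumptions of Lemma~\ref{lem:metric}, and
\[
\bar\nu=Z(U),\qquad\bar H=\sqrt{H^2-P^2}.
\]
Wherever $U$ is differentiable, hence almost everywhere on $\Sigma$, we have
\[
\bar h(X)=Z(\nabla_XU),\qquad|\bar h(X)|\leq|\nabla_XU|\qquad\text{for }X\in T\Sigma.
\]
\end{lemma}

\begin{proof}
The self-adjoint involution $\nu U$ fixes $\psi|_\Sigma$ and anticommutes with $X$ and $XU$ for $X\in T\Sigma$. Hence $\langle X\psi,\psi\rangle=\langle XU\psi,\psi\rangle=0$. With $u=|\psi|^2$ and $w=\langle\nu\psi,\psi\rangle$, it follows that
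\[
Z(1)=(u,w\nu),\qquad Z(U)=(w,u\nu)\qquad\text{on }\Sigma.
\]
A nonzero parallel section has no zeros, so $u>0$. Since $Z(1)$ is parallel, \eqref{eq:trace} gives $wH+uP=0$. At a point where $H>|P|$, this implies $|w|<u$. Thus $Z(1)$ is timelike, and its length is constant, so we can normalize it. Lemma~\ref{lem:metric} gives $\bar\nu=Z(U)$ and, since $H\geq0$, the formula for $\bar H$.

Differentiating $\bar\nu=Z(U)$ gives $\bar h(X)=Z(\nabla_XU)$. Let $b=|\nabla_XU|$. Then $b+\nabla_XU\geq0$, so its current $bT+\bar h(X)$ has nonpositive Lorentzian square. As $\bar h(X)\perp T$, this says that $|\bar h(X)|\leq b$.
\end{proof}

\begin{lemma}\label{lem:develop}
If $\bar g$ is flat and $\bar h\geq0$, then the universal cover $\widetilde M$ of $(M,\bar g)$ is isometric to a closed convex domain $K\subset\R^n$ with smooth boundary.
\end{lemma}

\begin{proof}
Let $G:\widetilde M\to\R^n$ be the developing map. Since $\bar h\geq0$, every point has a neighbourhood that $G$ maps isometrically onto a convex set. By completeness, any two points are joined by a shortest path. Its image under $G$ is locally straight, so it is a segment of the same length. Thus $G$ preserves distances and has a convex image, which is closed by completeness.
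\end{proof}

\begin{proposition}\label{prop:convex}
In the situation of Lemma~\ref{lem:currents}, suppose that $F$ is trivial with the trivial connection, that $\bar h\geq0$, and that $\bar h$ is positive definite somewhere. Then $(M,\bar g)$ is a compact convex Euclidean domain, and $\bar g=g_f$ for a height function $f$.
\end{proposition}

\begin{proof}
Choose $p\in\Sigma$ where $\bar h$ is positive definite and $U$ is differentiable. The constant matrices $1$, $U(p)$, and $\nabla_{e_a}U(p)$ have parallel currents on $M$. Their values at $p$ are $T$, $\bar\nu$, and $\bar h(e_a)$, which form a basis of $\mathcal V_p$. Hence $(M,\bar g)$ has a global parallel frame. It is therefore flat, and its deck transformations act on the domain $K$ of Lemma~\ref{lem:develop} by translations. A convex domain invariant under translation by $v\neq0$ is invariant under $\R v$, and then $\bar h(v)=0$ at every boundary point. So the deck group is trivial and $M=K$.

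The closed form $V^\flat$ on $K$ can be written as $-df$. It vanishes on $T\Sigma$, and $\Sigma=\partial K$ is connected, so $f$ is constant on $\Sigma$. Since $T_f=T$ is parallel, $f$ is a height function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maps}]
Since $\deg N\neq0$, there is a point where $dN$ is invertible, and $H>|P|$ there. Apply Proposition~\ref{prop:parallel} with $U_j=U_N$, and then Lemma~\ref{lem:currents}. The limit $U$ is the restriction of $\pm U_N$ to a slice. With $\sigma$ as in Lemma~\ref{lem:sphere} and singular vectors $e_a$ of $dN$, we have
\[
\bar H=\sum_a\langle\bar h(e_a),e_a\rangle\leq\sum_a|\bar h(e_a)|\leq\sigma\|dN\|_{\tr}\leq\|dN\|_{\tr}\leq\sqrt{H^2-P^2}=\bar H.
\]
So equality holds throughout. It follows that $\sigma=1$, $U=\pm c(N)$, and $\bar h(e_a)=|dN(e_a)|e_a$. Proposition~\ref{prop:convex} gives the convex domain and the height function. The linear map $v\mapsto\pm Z(c(v))$, defined on $\R^n$, sends $N(p)$ to the parallel unit vector field with value $\bar\nu(p)$ at $p$. Since $N$ is onto, this map is a linear isometry onto the space of parallel vector fields. It carries $N$ to the Gauss map.

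Conversely, such data are spacelike graphs in Minkowski space, so $\mu=0$ and $J=0$ by the Gauss and Codazzi equations. The Gauss map $N$ of a convex domain has degree one and satisfies $\|dN\|_{\tr}=\bar H$. Lemma~\ref{lem:metric}, applied to $T_f$, gives $H=\sqrt{P^2+\|dN\|_{\tr}^2}$.
\end{proof}

\section{The hyperspherical radius}\label{sec:radius}

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
Let $r=\Rad(\Sigma)$, and suppose that the minimum in the theorem is nonnegative, that is,
\[
H\geq\sqrt{P^2+(n-1)^2/r^2}\qquad\text{on }\Sigma.
\]
We show that equality then holds and that the data have the stated form. This proves both the inequality and the necessity of the condition for equality.

Lipschitz maps can be smoothed with an arbitrarily small increase of the Lipschitz constant. So there are smooth maps $N_j:\Sigma\to S^{n-1}$ of nonzero degree with $\operatorname{Lip}(N_j)\leq1/r+1/j$. By Lemma~\ref{lem:sphere}, Proposition~\ref{prop:parallel} applies to $U_j=U_{N_j}$, and the limit $U$ is $1/r$-Lipschitz in the operator norm. Lemma~\ref{lem:currents} gives
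\[
|\bar h(X)|\leq\frac{|X|}r,\qquad\tr\bar h=\sqrt{H^2-P^2}\geq\frac{n-1}r,
\]
first almost everywhere and then everywhere by continuity. Hence $\bar h=r^{-1}\operatorname{Id}$, and the minimum is zero. By Proposition~\ref{prop:convex}, $\bar g=g_f$ for a height function $f$, and $(M,g_f)$ is a compact convex Euclidean domain. If $x$ is the position vector, then $x-r\bar\nu$ is constant on its boundary. So the domain is a ball of radius $r$.

Conversely, suppose that $f$ is a height function and $(M,g_f)$ is a ball of radius $r$. Then $\bar H=(n-1)/r$, and Lemma~\ref{lem:metric}, applied to $T_f$, gives $H=\sqrt{P^2+(n-1)^2/r^2}$.
\end{proof}

\section{The stable systole}\label{sec:systole}

We now assume the hypotheses of Theorem~\ref{thm:systole}. All angles take values in $\R/2\pi\Z$. We use Federer's theorem \cite{Federer} that the stable norm on $H_1(\Sigma;\R)$ is dual to the comass norm on $H^1(\Sigma;\R)$; see also \cite[Section~4]{BK}. The comass of a class is the infimum of $\sup|\alpha|$ over its smooth closed representatives $\alpha$.

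\begin{lemma}\label{lem:forms}
There are a closed one-form $\beta$ on $M$ and smooth maps $\theta_j:\Sigma\to S^1$ such that $\deg(\theta_j,\Theta|_\Sigma)\neq0$ and $|d\theta_j+\beta|\leq\lambda+1/j$ on $T\Sigma$.
\end{lemma}

\begin{proof}
The classes of $d\theta_0,d\Theta_1,\ldots,d\Theta_{n-2}$ have nonzero product, so they form a basis of $H^1(\Sigma;\R)$. The integral classes in $H_1(\Sigma;\R)$ annihilated by all $d\Theta_l$ are thus the multiples of a primitive class $m$. Choose $\theta:\Sigma\to S^1$ with $\int_md\theta=2\pi$. Then $d\theta$ and the $d\Theta_l$ also give a basis, so $\deg(\theta,\Theta|_\Sigma)\neq0$. By duality, some cohomology class has value $2\pi$ on $m$ and comass $2\pi/\|m\|\leq\lambda$. This class is $[d\theta+\beta]$ for a real linear combination $\beta$ of the $d\Theta_l$. We obtain $\theta_j$ by adding a suitable smooth function to $\theta$.
\end{proof}

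\begin{proof}[Proof of Theorem~\ref{thm:systole}]
As in Section~\ref{sec:radius}, suppose that $H\geq\sqrt{P^2+\lambda^2}$ on $\Sigma$. Let $B=S^1\times\R^{n-2}/\Z^{n-2}$, with coordinates $(t,\xi)$. Then $n+\dim B=2n-1$ is odd. Let $\mathcal P$ be the line bundle whose sections are the functions $z(x,t,\xi)$ with $z(x,t,\xi+p)=e^{-ip\cdot\Theta(x)}z(x,t,\xi)$ for $p\in\Z^{n-2}$. We give it the connection $d+i\,\xi\cdot d\Theta$. Choose a smooth function $\chi$ on $S^1$ with $\chi=1$ on $[0,\pi]$ and $\chi\sin\rho=0$ on $[\pi,2\pi]$. Let $F=\C^2\otimes\mathcal P$, where $\C^2$ carries the connection $d+i\chi(t)\operatorname{diag}(0,\beta)$. Then $F$ is flat on the slices. Using \eqref{eq:smash} with $q=2$, define
\[
U_j=\begin{pmatrix}s&\bar z_j\\z_j&-s\end{pmatrix},\qquad(z_j,s)=\Phi(e^{i\theta_j},t)\in S^2\subset\C\times\R.
\]
The bundle $\ker(U_j-1)$ is the tensor product of $\mathcal P$ with a pullback of the Hopf bundle. Its Chern character is represented by
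\[
\Bigl(1\pm\frac{d\theta_j\wedge dt}{4\pi^2}\Bigr)\exp\Bigl(-\frac1{2\pi}\sum_ld\xi_l\wedge d\Theta_l\Bigr).
\]
The only term containing $dt$ and all $d\xi_l$ has top degree, so $\ind U_j=\pm\deg(\theta_j,\Theta|_\Sigma)\neq0$. On each slice,
\[
|\nabla_XU_j|=|(dz_j+i\chi z_j\beta)(X)|\leq|(d\theta_j+\beta)(X)|,
\]
and hence $\|\nabla U_j\|_1\leq\lambda+1/j$. So Proposition~\ref{prop:parallel} and Lemma~\ref{lem:currents} apply.

The limit $U$ satisfies $|\nabla_XU|\leq\lambda|X|$ almost everywhere. Its diagonal entries are constant and its off-diagonal entries have constant modulus, so $X\mapsto\nabla_XU$ has rank at most one. Therefore $\bar h$ has rank at most one and norm at most $\lambda$, while $\tr\bar h=\sqrt{H^2-P^2}\geq\lambda$. The eigenvalues of $\bar h$ are thus $\lambda,0,\ldots,0$, and $H=\sqrt{P^2+\lambda^2}$ everywhere. This proves the inequality.

We next identify $\bar g$. The spin representation of $\mathfrak{so}(n,1)$ sends the boost in the direction $X$ to $\frac12X$, so $\nabla^k$ on $\mathcal S$ is the spin connection of $(\mathcal V,\hat D)$. The parallel section $T$ reduces it to the spin connection of $T^\perp=(TM,\bar g)$. Since $F$ is flat on the slice, $\psi$ gives nonzero local parallel spinors for $\bar g$. Hence $\bar g$ is Ricci flat \cite{Hitchin}.

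By solving a Neumann problem, represent $[d\Theta_l]$ by a $\bar g$-harmonic form $\omega_l$ with $\omega_l(\bar\nu)=0$. Bochner's formula gives
\[
\int_M|\bar D\omega_l|^2+\int_\Sigma\bigl\langle\bar h(\omega_l^\sharp),\omega_l^\sharp\bigr\rangle=0,
\]
where $\bar D$ is the connection of $\bar g$. Since $\bar h\geq0$, we obtain $n-2$ linearly independent parallel vector fields tangent to $\Sigma$. The curvature tensor vanishes on them, and the sectional curvature of the orthogonal plane is a Ricci curvature. So $\bar g$ is flat.

The parallel fields are constant on the domain $K$ of Lemma~\ref{lem:develop} and tangent to $\partial K$. Hence $K=K_0\times\R^{n-2}$, where $K_0$ is a convex plane domain whose boundary has curvature $\lambda$. Thus $K_0$ is a disk of radius $1/\lambda$. On $K$ we can write $V^\flat=-df$, and $f$ is constant on the connected boundary $\partial K$. A deck transformation changes $f$ by a constant, which must therefore be zero. So $f$ descends to a height function on $M$ with $g_f=\bar g$.

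Conversely, if the universal cover has the stated form, then $\bar H=\lambda$. Lemma~\ref{lem:metric}, applied to $T_f$ on the cover, gives $H=\sqrt{P^2+\lambda^2}$.
\end{proof}

\end{document}
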